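\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cat}{\mathscr C}
\newcommand{\Dat}{\mathscr D}
\newcommand{\wcol}{{\circ}}
\newcommand{\bcol}{{\bullet}}
\newcommand{\tiltimes}{\mathbin{\tilde\times}}
\newcommand{\tilstar}{\mathbin{\tilde *}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Free complexification via alternating blocks}
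\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42 (Primary); 46L54, 46L67 (Secondary)}
\keywords{compact matrix quantum group, representation category, free complexification}

\begin{abstract}
We give a short proof of Gromada's description of the relations and the representation category of the free complexifications $H\tilstar\hat\Z_l$ of a compact matrix quantum group. It consists of one application of freeness and one induction, and it treats finite and infinite cyclic groups together. It also shows exactly when the result is independent of~$l$.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns a basic operation on compact matrix quantum groups in the sense of Woronowicz~\cite{Wor87}. Let $H$ be such a quantum group with fundamental representation~$v$, and let $z$ be a generator of the cyclic group $\Z_l$, where $\Z_0:=\Z$. The matrix $vz$ over the free product $O(H)*\C\Z_l$ defines a new quantum group $H\tilstar\hat\Z_l$, the \emph{free $l$-complexification} of~$H$. The construction is due to Banica \cite{Ban99,Ban08} for $l=0$ and to Tarrago and Weber \cite{TW17} in general.

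Gromada \cite{Gro20} proved five theorems on complexifications and gluing, labelled A--E. Our goal is a simpler proof of the most substantial one, for which we keep his label.

\begin{thmC}[\cite{Gro20}; Theorem \ref{T.main} below]
Let $H$ have degree of reflection~$k$ and let $l\in\N_0$. Assume that $k\neq1$ and $l\neq1$, or that $l=0$.
\begin{enumerate}
\item The alternating polynomials in the ideal of relations $I_H$ generate $I_{H\tilstar\hat\Z_l}$.
\item The spaces $\Cat_H(\emptyset,(\wcol\bcol)^j)$ and $\Cat_H(\emptyset,(\bcol\wcol)^j)$, $j\in\N_0$, generate the representation category $\Cat_{H\tilstar\hat\Z_l}$, which is thus a wide subcategory of $\Cat_H$.
\end{enumerate}
In particular, for $k\neq1$ the quantum group $H\tilstar\hat\Z_l$ is the same for all $l\neq1$.
\end{thmC}

The original proof passes through the larger quantum group $H*\hat\Z_l$, using $\Z_l$-extended representation categories and their Tannaka--Krein reconstruction. A recursive formula for the fixed vectors of $H*\hat\Z_l$ is established by checking inductively that it is stable under five operations \cite[Prop.~3.26]{Gro20}. A second induction rearranges the recursion \cite[Lemma~3.27]{Gro20}, and a third one restricts it to the complexification. The case $l=0$ is reduced to the others by a matrix model \cite[Lemma~3.25]{Gro20} and a tensor complexification. That case essentially goes back to Banica \cite[Sect.~5]{Ban99}, who formulated it for Popa systems. His argument compares $*$-moments of characters with the help of a theorem of Nica and Speicher.

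None of these tools is needed here. We cut a word into maximal alternating blocks. By freeness, a fixed vector vanishes if it is orthogonal to everything that factors through a fixed vector of an even block (Lemma~\ref{L.key}). So all fixed vectors are obtained from shorter ones by inserting even blocks, which is statement~(2). Statement~(1) then follows in the standard way.

The block decomposition itself is not new. Raum \cite[Sect.~5]{Rau12} uses it to compute fusion rules of free complexifications of orthogonal quantum groups. Centring alternating blocks is also a familiar device in the theory of $R$-diagonal elements \cite{NSS01}, and our computation for $l=0$ is of that kind. What we add is the observation that this computation, combined with taking an orthogonal complement, already gives the whole theorem.

Sections \ref{sec.prelim} and~\ref{sec.cat} contain only definitions and standard facts, and Theorem~C is proved in Section~\ref{secc.free}. Nothing after that is needed for it. In Section~\ref{secc.sharp}, we show that the weaker hypothesis used in our proof is optimal. For completeness, Sections \ref{secc.tensor} and~\ref{sec.unglue} give brief proofs of Theorems A, B, D and~E of \cite{Gro20}.

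\section{Preliminaries}
\label{sec.prelim}

\subsection{Compact matrix quantum groups}

We describe a compact matrix quantum group $G$ by its Hopf $*$-algebra $O(G)$ and its fundamental representation $u\in M_N(O(G))$. We write $I_G$ for the kernel of the $*$-homomorphism $\C\langle x_{ij},x_{ij}^*\rangle\to O(G)$, $x\mapsto u$. Then $H\subset G$ means $I_G\subset I_H$, and $H=G$ means $I_G=I_H$.

As in \cite{Gro20}, we assume $G\subset U^+(F)$ for some invertible matrix~$F$. That is,
$$u^{\wcol}:=u\qquad\text{and}\qquad u^{\bcol}:=F\bar uF^{-1}$$
are unitary, where $\bar u=(u_{ij}^*)$. This can always be achieved by conjugating $u$ with a scalar matrix. For a word $w=c_1\cdots c_n$ in the colours $\wcol,\bcol$, put $u^{\otimes w}:=u^{c_1}\otimes\cdots\otimes u^{c_n}$, with $u^{\otimes\emptyset}=1$. The same notation applies to other $N\times N$ matrices, such as~$x$.

We denote by $\Mor(s,t)$ the space of scalar matrices $T$ with $Ts=tT$. Elements of $\Mor(1,t)$ are the \emph{fixed vectors} of~$t$. Linear functionals are applied to matrices entrywise. We use two basic facts from \cite{Wor87}; see also \cite[Chapter~1]{NT13}.
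\begin{itemize}
\item (Peter--Weyl) Unitary representations are direct sums of irreducible ones, and the entries of mutually inequivalent irreducibles are linearly independent.
\item (Haar state) There is a state $h$ on $O(G)$ such that, for every unitary representation~$t$, the matrix $h(t)$ is the orthogonal projection onto $\Mor(1,t)$.
\end{itemize}

\subsection{Degree of reflection}

The scalars $\lambda\in\T$ for which $u\mapsto\lambda1_N$ defines a character of $O(G)$ form a closed subgroup $\{\lambda\in\T\mid\lambda^k=1\}$. The number $k\in\N_0$ is the \emph{degree of reflection} of~$G$. Let $c(w)$ count the letters of~$w$, with weight $1$ for $\wcol$ and $-1$ for~$\bcol$. Such a character turns $u^{\otimes w}\xi=\xi$ into $\lambda^{c(w)}\xi=\xi$. Hence
\begin{equation}
\label{eq.degree}
\Mor(1,u^{\otimes w})=\{0\}\qquad\text{unless }c(w)\in k\Z.
\end{equation}

\subsection{Free products}

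Call an element of $O(H)$ \emph{centred} if the Haar state vanishes on it. Call an element of $\C\Z_l$ centred if it is a combination of powers $z^n\neq1$. A \emph{reduced product} is a non-empty product of centred elements taken in turn from the two algebras. The unital free product $O(H)*\C\Z_l$ is the direct sum of $\C1$ and the span of the reduced products. So, there is a linear functional $\phi$ with $\phi(1)=1$ that vanishes on all reduced products. This is the usual free product state \cite{VDN92}.

The algebra $O(H)*\C\Z_l$ is the Hopf $*$-algebra of Wang's free product $H*\hat\Z_l$ \cite{Wan95free}. By definition, $O(H\tilstar\hat\Z_l)$ is its $*$-subalgebra generated by the entries of the fundamental representation~$vz$.

\section{Representation categories}
\label{sec.cat}

By a \emph{category} we mean a collection of vector spaces $\Cat(w_1,w_2)$ of linear maps $(\C^N)^{\otimes|w_1|}\to(\C^N)^{\otimes|w_2|}$ that contains the identities and is closed under compositions, tensor products and adjoints. The \emph{representation category} of $G$ is given by $\Cat_G(w_1,w_2):=\Mor(u^{\otimes w_1},u^{\otimes w_2})$. It contains the \emph{duality morphisms}
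$$\sum_ie_i\otimes Fe_i\in\Cat_G(\emptyset,\wcol\bcol),\qquad\sum_ie_i\otimes\bar F^{-1}e_i\in\Cat_G(\emptyset,\bcol\wcol).$$
In any category containing these two vectors, Frobenius reciprocity \cite[Sect.~2.2]{NT13} gives $\dim\Cat(w_1,w_2)=\dim\Cat(\emptyset,w_2w_1^*)$, where $w_1^*$ is $w_1$ reversed and with the colours exchanged. Consequently, $\Cat_G$ is generated by its fixed vectors.

The passage from intertwiners to relations is a standard part of Tannaka--Krein duality \cite{Wor88,Mal18}. We recall its proof.

\begin{lem}
\label{L.ideal}
Suppose that $\Cat_G$ is generated by a family of vectors $\xi_\alpha\in\Cat_G(\emptyset,w_\alpha)$. Let $J\subset I_G$ be a $*$-ideal modulo which $x^{\wcol}$, $x^{\bcol}$ are unitary and $x^{\otimes w_\alpha}\xi_\alpha=\xi_\alpha$ for all~$\alpha$. Then $J=I_G$.
\end{lem}
\begin{proof}
The maps $T$ with $Tx^{\otimes w_1}=x^{\otimes w_2}T$ modulo $J$ form a category, closed under adjoints thanks to unitarity. It contains all $\xi_\alpha$ and hence all of~$\Cat_G$.

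Take $f\in I_G$. For $n$ large, we can write $f=\Tr(SX)$ with $X:=\bigoplus_{|w|\le n}x^{\otimes w}$ and a scalar matrix~$S$. Put $U:=\bigoplus_{|w|\le n}u^{\otimes w}$. By Peter--Weyl and Schur's lemma, the matrices $\psi(U)$, $\psi\in O(G)^*$, form the commutant of $\Mor(U,U)$. Since $\Tr(SU)=0$, the matrix $S$ annihilates this commutant under the trace pairing. So, $S$ is a sum of commutators $[S',T]$ with $T\in\Mor(U,U)$. Finally, $\Tr([S',T]X)=\Tr(S'[T,X])\in J$.
\end{proof}

\section{Glued products}

\subsection{Free complexification}
\label{secc.free}

Fix $H=(O(H),v)\subset U^+(F)$ and $l\in\N_0$. Put $G:=H\tilstar\hat\Z_l$ and $u:=vz$.

\begin{defn}
A word is \emph{alternating} if neighbouring letters always differ. It is \emph{even} or \emph{odd} according to its length. Cutting a non-empty word between every two equal neighbours splits it into alternating words, its \emph{blocks}. An \emph{alternating polynomial} is a linear combination of entries of the matrices $x^{\otimes(\wcol\bcol)^j}$, $j\in\N_0$, or a linear combination of entries of the matrices $x^{\otimes(\bcol\wcol)^j}$, $j\in\N_0$.
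\end{defn}

Since $u^{\wcol}=v^{\wcol}z$ and $u^{\bcol}=z^{-1}v^{\bcol}$, no power of $z$ remains in $u^{\otimes w}$ between two different colours. Thus, for every alternating polynomial $f$,
\begin{equation}
\label{eq.alt}
f(vz)=f(v)\qquad\text{or}\qquad f(vz)=z^{-1}f(v)z.
\end{equation}
So, $I_G$ and $I_H$ contain the same alternating polynomials. In particular,
\begin{equation}
\label{eq.same}
\Cat_G(\emptyset,w)=\Cat_H(\emptyset,w)\qquad\text{for every even alternating word $w$.}
\end{equation}
For a general word $w$ with blocks $w_1,\dots,w_m$, we get
\begin{equation}
\label{eq.blocks}
u^{\otimes w}=z^{n_0}\,v^{\otimes w_1}z^{n_1}\otimes v^{\otimes w_2}z^{n_2}\otimes\cdots\otimes v^{\otimes w_m}z^{n_m}.
\end{equation}
Here, for $0<i<m$, we have $n_i=1$ if the $i$-th cut is $\wcol|\wcol$ and $n_i=-1$ if it is $\bcol|\bcol$.

We work under the following hypothesis.
\begin{equation}
\label{eq.hyp}\tag{$*$}
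\text{Either $l=0$, or $l\ge2$ and $\Cat_H(\emptyset,w)=\{0\}$ for all odd alternating $w$.}
\end{equation}
Odd alternating words have $c(w)=\pm1$. Hence, by \eqref{eq.degree}, the assumptions of Theorem~C imply~\eqref{eq.hyp}.

\begin{lem}
\label{L.key}
Assume \eqref{eq.hyp}. Let $w\neq\emptyset$ have blocks $w_1,\dots,w_m$ and let $\xi\in\Cat_G(\emptyset,w)$. Suppose that $(1\otimes\eta^*\otimes1)\xi=0$ for every even block $w_i$ and every $\eta\in\Cat_H(\emptyset,w_i)$, where $\eta^*$ acts on the tensor factors belonging to~$w_i$. Then $\xi=0$.
\end{lem}
\begin{proof}
Put $Q_i:=1-h(v^{\otimes w_i})$ if $w_i$ is even and $Q_i:=1$ if $w_i$ is odd. Let $Q:=Q_1\otimes\cdots\otimes Q_m$. The projection $h(v^{\otimes w_i})$ is a sum of operators $\eta\eta^*$ with $\eta\in\Cat_H(\emptyset,w_i)$, so the assumption gives $Q\xi=\xi$. Hence $\xi=Qu^{\otimes w}\xi$, and applying $\phi$ we get
$$\xi=\phi(Qu^{\otimes w})\,\xi.$$
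We show that $\phi(Qu^{\otimes w})=0$. By \eqref{eq.blocks}, every entry of $Qu^{\otimes w}$ has the form
$$a=z^{n_0}a_1z^{n_1}a_2\cdots a_mz^{n_m},$$
where $a_i$ is an entry of $Q_iv^{\otimes w_i}$. If $w_i$ is even, then $a_i$ is centred, as $Q_ih(v^{\otimes w_i})=0$.

Suppose $l\ge2$. By \eqref{eq.hyp}, we have $h(v^{\otimes w_i})=0$ for odd blocks, so all $a_i$ are centred. So are $z$ and~$z^{-1}$. Omitting the outer powers of $z$ if they are trivial, we see that $a$ is a reduced product. Thus $\phi(a)=0$.

Suppose $l=0$. By linearity, we may assume that each $a_i$ coming from an odd block is either centred or equal to~$1$. In the latter case we delete it. An odd block begins and ends with the same colour, so the cuts on its two sides carry the same exponent. Two consecutive surviving factors $a_i$, $a_j$ are therefore separated by $z^{\pm(j-i)}\neq1$. If no factor survives, then all blocks are odd with the same end colour, and $a=z^{c(w)}=z^{\pm m}\neq1$. In both cases $a$ is a reduced product, so $\phi(a)=0$.
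\end{proof}

\begin{thm}
\label{T.main}
Assume \eqref{eq.hyp} and let $G=H\tilstar\hat\Z_l$.
\begin{enumerate}
\item The ideal $I_G$ is generated by the alternating polynomials in $I_H$.
\item The category $\Cat_G$ is generated by the spaces $\Cat_H(\emptyset,w)$ with $w$ even and alternating.
\end{enumerate}
In particular, $G$ is the same for all $l$ satisfying \eqref{eq.hyp}, and Theorem~C holds.
\end{thm}
\begin{proof}
Let $\Dat\subset\Cat_H$ be the category generated by the spaces in~(2). By \eqref{eq.same}, we have $\Dat\subset\Cat_G$. As $\Cat_G$ is generated by its fixed vectors, it suffices to prove $\Cat_G(\emptyset,w)=\Dat(\emptyset,w)$ for all~$w$. We use induction on $|w|$, the case $w=\emptyset$ being trivial.

Let $\xi\in\Cat_G(\emptyset,w)$ be orthogonal to $\Dat(\emptyset,w)$. Take an even block $w_i$ of $w$ and $\eta\in\Cat_H(\emptyset,w_i)$. Then $T:=1\otimes\eta\otimes1$ lies in $\Dat(w',w)$, where $w'$ is $w$ with this block removed. By induction, $T^*\xi\in\Cat_G(\emptyset,w')=\Dat(\emptyset,w')$. Hence $TT^*\xi\in\Dat(\emptyset,w)$, and
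$$\lVert T^*\xi\rVert^2=\langle\xi,TT^*\xi\rangle=0.$$
Lemma~\ref{L.key} gives $\xi=0$. This proves~(2).

Let $J$ be the ideal generated by the alternating polynomials in~$I_H$. It is a $*$-ideal because adjoints of alternating polynomials are alternating, and $J\subset I_G$ by \eqref{eq.alt}. The unitarity of $x^{\wcol}$ and $x^{\bcol}$ is expressed by alternating polynomials in~$I_H$. So are the relations $x^{\otimes w}\xi=\xi$ for the generators in~(2). Thus $J=I_G$ by Lemma~\ref{L.ideal}. This proves~(1), and $J$ does not depend on~$l$.
\end{proof}

\subsection{Dependence on the cyclic group}
\label{secc.sharp}

\begin{rem}
Hypothesis \eqref{eq.hyp} cannot be weakened for any $l\ge2$. Indeed, let $\eta\in\Cat_H(\emptyset,w)$ be a unit vector with $w$ odd and alternating, and put $p:=\eta^*x^{\otimes w}\eta$. As $u^{\otimes w}$ equals $v^{\otimes w}z$ or $z^{-1}v^{\otimes w}$, we get $p(u)=z^{\pm1}$; this computation appears in \cite[Prop.~3.30]{Gro20}. So, $p^n-1\in I_{H\tilstar\hat\Z_l}$ if and only if $n\in l\Z$. Together with Theorem~\ref{T.main}, this gives a dichotomy. The quantum groups $H\tilstar\hat\Z_l$, $l\neq1$, are pairwise distinct if $H$ has a non-zero fixed vector on an odd alternating word, and they are all equal otherwise.
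\end{rem}

\begin{ex}
Hypothesis \eqref{eq.hyp} is strictly weaker than that of Theorem~C. Take $O(H)=\C S_3$ and $v=a\oplus b$, where $a$ is a $3$-cycle and $b$ is a transposition. The degree of reflection is one, since $\lambda^3=\lambda^2=1$ forces $\lambda=1$. On the other hand, $\{a,b\}$ is a coset of the subgroup $\{1,ab^{-1}\}$. So, for $w$ odd and alternating, $v^{\otimes w}$ is diagonal with entries in $\{a,a^{-1},b\}$ and has no non-zero fixed vector.
\end{ex}

\subsection{Tensor complexification}
\label{secc.tensor}

The \emph{tensor complexification} $H\tiltimes\hat\Z_l$ is defined by the matrix $vz$ over $O(H)\otimes\C\Z_l$. Give $x_{ij}$ degree $1$ and $x_{ij}^*$ degree~$-1$, and write $f_d$, $d\in\Z_l$, for the homogeneous components of a polynomial~$f$. For the first two items below, the original argument is already direct and we repeat it.

\begin{thm}[{\cite[Theorem A]{Gro20}}]
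\label{T.A}
Let $G=H\tiltimes\hat\Z_l$, $l\in\N_0$.
\begin{enumerate}
\item We have $f\in I_G$ if and only if $f_d\in I_H$ for all $d\in\Z_l$.
\item The space $\Cat_G(w_1,w_2)$ equals $\Cat_H(w_1,w_2)$ if $c(w_2)-c(w_1)\in l\Z$ and is zero otherwise.
\item $G$ is the smallest quantum group containing $H$ and $\hat\Z_l=(\C\Z_l,z1_N)$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) and (2), compare the coefficients of the powers of $z$, using $f(vz)=\sum_df_d(v)z^d$ and $(vz)^{\otimes w}=v^{\otimes w}z^{c(w)}$. For~(3), the counits of the two tensor factors map $vz$ to $z1_N$ and to~$v$, so $G$ contains both quantum groups. If $K$ contains $H$ and $\hat\Z_l$ through surjections $\pi_1$ and~$\pi_2$, then $(\pi_1\otimes\pi_2)\Delta$ maps the fundamental representation of $K$ to~$vz$. So $G\subset K$.
\end{proof}

\section{Ungluing}
\label{sec.unglue}

In this section, we derive the remaining theorems of \cite{Gro20} from one crossed product, which replaces the $2\times2$ matrix models and the ideal computations used there. For classical groups, this crossed product and the matrix $ur$ below were used by Bichon and Dubois-Violette \cite{BDV13}.

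\subsection{Orthogonal ungluings}

From now on, assume $F\bar F\in\R1_N$. The quantum group $O^+(F)\subset U^+(F)$ is given by the relation $x^{\wcol}=x^{\bcol}$. The \emph{colour inversion} is the $*$-automorphism $\sigma\colon x\mapsto x^{\bcol}$ of $\C\langle x_{ij},x_{ij}^*\rangle$. By the assumption on $F$, it exchanges $x^{\wcol}$ and~$x^{\bcol}$.

We call $G=(O(G),u)\subset U^+(F)$ \emph{invariant} if $\sigma(I_G)\subset I_G$. In that case $\sigma$ induces an involutive Hopf $*$-automorphism of $O(G)$, and we can form the crossed product
$$O(G)\rtimes\Z_2=O(G)\oplus O(G)r,\qquad r=r^*=r^{-1},\quad rur=u^{\bcol}.$$
With $\Delta(r)=r\otimes r$, it is the Hopf $*$-algebra of a compact quantum group \cite{Wan95tensor}. For any matrix $u$ and any self-adjoint unitary~$r$, the matrix $v:=ur$ satisfies $v^{\bcol}=ru^{\bcol}$. Hence
\begin{equation}
\label{eq.cross}
v=v^{\bcol}\quad\Longleftrightarrow\quad rur=u^{\bcol}.
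\end{equation}

A quantum group $K\subset O^+(F)*\hat\Z_2$ has fundamental representation $v\oplus r$, with $v=v^{\bcol}$ and $r=r^*$ unitary. Its degree of reflection is one or two since $r^2=1$. Its \emph{glued version} is the quantum group defined by the matrix~$vr$. The \emph{canonical $\Z_2$-ungluing} of an invariant $G$ is the quantum subgroup of $O^+(F)*\hat\Z_2$ given by the relations $f(vr)=0$, $f\in I_G$.

\begin{thm}[{\cite[Theorem E]{Gro20}}]
Gluing and canonical $\Z_2$-ungluing are mutually inverse bijections between the quantum groups $K\subset O^+(F)*\hat\Z_2$ with degree of reflection two and the invariant quantum groups $G\subset U^+(F)$.
\end{thm}
\begin{proof}
Let $G$ be invariant. Rewrite the relations of its canonical ungluing in the generators $u=vr$ and~$r$. By \eqref{eq.cross}, they become the relations of $O(G)\rtimes\Z_2$. So, the glued version is~$G$. The character $u\mapsto1_N$, $r\mapsto-1$ maps $v\oplus r$ to $-1_{N+1}$, so the degree of reflection is two.

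Conversely, let $K$ have degree of reflection two and glued version~$G$. By \eqref{eq.cross}, conjugation by $r$ implements the colour inversion on $O(G)$. So, $G$ is invariant and $O(K)=O(G)+O(G)r$. Let $\chi$ be the character $v\oplus r\mapsto-1_{N+1}$. Then $(\chi\otimes\id)\Delta$ acts as $1$ on $O(G)$ and as $-1$ on $O(G)r$. Hence the sum is direct and $O(K)=O(G)\rtimes\Z_2$.
\end{proof}

\subsection{Complexifications of orthogonal quantum groups}

Consider $G\subset U^+(F)$ and put $H:=G\cap O^+(F)$, that is, $I_H=I_G+I_{O^+(F)}$.

\begin{lem}
\label{L.orth}
Suppose that $G$ is invariant and that $I_G$ is generated by polynomials each of which is alternating or lies in $I_{O^+(F)}$. Then $G\subset H\tilstar\hat\Z$.
\end{lem}
\begin{proof}
In $O(G)\rtimes\Z_2$, the matrix $ur$ satisfies the relations of $O^+(F)$ by \eqref{eq.cross}. It also satisfies the alternating relations of~$G$, because \eqref{eq.alt} holds for any matrix and any unitary element. So, it satisfies all relations of~$H$. The resulting $*$-homomorphism $O(H)*\C\Z\to O(G)\rtimes\Z_2$, $v\mapsto ur$, $z\mapsto r$, maps $vz$ to~$u$.
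\end{proof}

\begin{thm}[{\cite[Theorem D]{Gro20}}]
We have $G=H\tilstar\hat\Z$ if and only if $G$ is invariant and $I_G$ is generated by alternating polynomials.
\end{thm}
\begin{proof}
The colour inversion preserves both $I_H$ and the set of alternating polynomials. So, the left-right implication follows from Theorem~\ref{T.main}. For the converse, Lemma~\ref{L.orth} gives $G\subset H\tilstar\hat\Z$. The alternating generators of $I_G$ lie in $I_H$ and hence in $I_{H\tilstar\hat\Z}$ by \eqref{eq.alt}. This gives the opposite inclusion.
\end{proof}

Following \cite[Eq.~(3.2)]{Gro20}, we call $G$ \emph{globally colourized} if $u^{\wcol}\otimes u^{\bcol}=u^{\bcol}\otimes u^{\wcol}$.

\begin{thm}[{\cite[Theorem B]{Gro20}}]
We have $G=H\tiltimes\hat\Z$ if and only if $G$ is globally colourized and has degree of reflection zero.
\end{thm}
\begin{proof}
In $H\tiltimes\hat\Z$, we have $u^{\wcol}=vz$ and $u^{\bcol}=vz^{-1}$ with $z$ central, and $v\mapsto1_N$, $z\mapsto\lambda$ is a character for every $\lambda\in\T$. So, $H\tiltimes\hat\Z$ has both properties.

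Now let $G$ have both properties. By \eqref{eq.degree}, non-zero fixed vectors occur only for $c(w)=0$, that is, for permutations $w$ of the words $(\wcol\bcol)^j$. By Lemma~\ref{L.ideal}, the $*$-ideal $I_G$ is therefore generated by the unitarity of $x^{\wcol}$, $x^{\bcol}$ and the relations
$$x^{\wcol}\otimes x^{\bcol}=x^{\bcol}\otimes x^{\wcol},\qquad x^{\otimes(\wcol\bcol)^j}\xi=\xi\quad\text{for }\xi\in\Cat_G(\emptyset,(\wcol\bcol)^j),\ j\in\N_0.$$
Their colour inversions also hold in~$G$, so $G$ is invariant. Lemma~\ref{L.orth} gives $H\subset G\subset H\tilstar\hat\Z$. By \eqref{eq.same} and Theorem~\ref{T.A}, the quantum groups $G$, $H$ and $H\tiltimes\hat\Z$ thus have the same fixed vectors on the words $(\wcol\bcol)^j$. The presentation above applies to $H\tiltimes\hat\Z$ as well, so $G=H\tiltimes\hat\Z$.
\end{proof}

\end{document}
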